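\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Ga{\mathscr{G}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\Mom{\mathcal{P}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\g{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\r{\rho}
\def\s{\sigma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Optimal integrability under the DNLS gauge]{Optimal integrability of the density of Gaussian measures transported by the gauge map of the periodic derivative NLS}
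\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genovese, Luc\`a and Tzvetkov showed that the Gaussian measure with covariance $[1+(-\Delta)^s]^{-1}$, $s>\frac12$, restricted to a ball of $L^2(\T)$, is quasi-invariant under the gauge map of the derivative NLS, with a density in $L^p$ for all $p$ below some $p_0>1$. We find the optimal $p_0$ for every $s>\frac12$, every radius and every value of the gauge parameter. It is the H\"older conjugate of the best constant in an $\dot H^s$ inequality for the gauge on the line. We also prove integrability at the optimal exponent: always if $1\le s\le2$, for every $s$ if the mass is large, and outside a null set of exponents if $s<1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T:=\R/2\pi\Z$. For $u\in L^2(\T)$ let $\I[u]$ be the zero-mean primitive of $|u|^2-\frac1{2\pi}\|u\|_{L^2}^2$, and set
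\be
\Ga_\a u:=e^{i\a\I[u]}u\,,\qquad \a\in\R\,.
\ee
These maps preserve $|u|$ and form a group in $\a$. They are Herr's periodic version \cite{Herr} of the gauge
\be
\Gamma_\a v(x):=\exp\Big(i\a\int_{-\infty}^x|v(y)|^2dy\Big)v(x)\,,\qquad v\in L^2(\R)\,,
\ee
used by Hayashi and Ozawa \cite{HO} for the derivative nonlinear Schr\"odinger equation.

For $s>\frac12$ let $\g_s$ be the law on $L^2(\T)$ of the series
$$
\sum_{n\in\Z}\frac{g_n}{(1+|n|^{2s})^{\frac12}}\,e^{inx}\,,
$$
where the $g_n$ are independent standard complex Gaussians, $\mathbb E|g_n|^2=1$. Let $\tilde\g_s$ be the restriction of $\g_s$ to $B(R):=\{\|u\|_{L^2}\le R\}$. The main theorem of Genovese, Luc\`a and Tzvetkov \cite{GLT} states that
\be\label{eq:rho}
\tilde\g_s(\Ga_\a(A))=\int_A\r_\a\,d\tilde\g_s
\ee
for all Borel sets $A$, and that for some $p_0>1$ one has $\r_\a\in L^p(\tilde\g_s)$ whenever $p<p_0$.

We determine the best possible $p_0$. It comes from a variational problem on the line. For $m>0$ set
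\be\label{eq:Lambda}
\Lambda_s(m):=\sup\bigg\{\frac{\|\Gamma_1v\|^2_{\dot H^s(\R)}}{\|v\|^2_{\dot H^s(\R)}}\,:\,v\in H^s(\R),\ 0<\|v\|_{L^2}^2\le m\bigg\}\,,
\qquad p_s(m):=\frac{\Lambda_s(m)}{\Lambda_s(m)-1}\,.
\ee

\begin{theorem}\label{th:main}
Let $s>\frac12$, $R>0$, $\a\neq0$ and $m:=|\a|R^2$. Then
$$
\lim_{r\to\infty}\frac{\log\tilde\g_s(\r_\a>r)}{\log r}=-p_s(m)\,.
$$
In particular $\r_\a\in L^p(\tilde\g_s)$ if $1\le p<p_s(m)$, and $\r_\a\notin L^p(\tilde\g_s)$ if $p>p_s(m)$.
\end{theorem}

The second result concerns the critical exponent itself.

\begin{theorem}\label{th:end}
In the setting of Theorem \ref{th:main}, the equivalence
$$
\r_\a\in L^p(\tilde\g_s)\quad\Longleftrightarrow\quad p\le p_s(m)\qquad(p\ge1)
$$
holds in each of the following cases:
\begin{itemize}
\item[(a)] $1\le s\le2$, with no condition on $\a$ and $R$;
\item[(b)] $s>\frac12$ and $m\ge m_s$, where $m_s$ depends only on $s$;
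\item[(c)] $\frac12<s<1$ and $p_s(m)\notin\mathscr N_s$, where $\mathscr N_s$ is a Lebesgue null set which depends only on $s$ and lies in a compact subinterval of $(1,\infty)$.
\end{itemize}
\end{theorem}

The next statement describes the exponent.

\begin{proposition}\label{prop:p}
Let $s>\frac12$. The function $p_s:(0,\infty)\to(1,\infty)$ is non-increasing and locally Lipschitz. There is $c_s>0$ such that
$$
p_s(m)\sim\frac1{c_sm}\quad(m\to0)\,,\qquad\qquad p_s(m)-1\sim\frac1{C_sm^{2s}}\quad(m\to\infty)\,,
$$
where $C_s$ is the best constant in the inequality $\int_\R|v|^{4s+2}\le C_s\|v\|_{L^2}^{4s}\|(-\Delta)^{s/2}v\|_{L^2}^2$. Moreover
\be\label{eq:p1}
p_1(m)=\frac12\Big(1+\sqrt{1+\frac{\pi^2}{m^2}}\,\Big)\,.
\ee
\end{proposition}

The iteration in \cite{GLT} gives an exponent with $p_0-1$ exponentially small in $|\a|$, whereas the true decay is the power $|\a|^{-2s}$. Letting $R\to\infty$ we also see that the cut-off is necessary: for $\a\ne0$ the density belongs to no space $L^p(\g_s)$ with $p>1$. Note that (c) covers all sufficiently small $m$. We do not decide integrability at $p=p_s(m)$ when $s>2$ and $m<m_s$, nor when $s<1$ and $p_s(m)\in\mathscr N_s$ (a set which may be empty). In these cases it would follow from the deterministic conditions (H1) and (H2) of Section \ref{sect:line}.

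Quasi-invariance under $\Ga_\a$ was first proved for small mass, by Nahmod, Rey-Bellet, Sheffield and Staffilani \cite{NRSS} for $s=1$, with an explicit density, and by Genovese, Luc\`a and Valeri \cite{GLV} for larger integers $s$. The classical theorem of Ramer \cite{Ramer} does not apply directly, and \cite{GLT} follows the method of Tzvetkov \cite{Tz}. For Hamiltonian PDEs, formulas and $L^p$ bounds for transported densities have since been obtained in \cite{DT,FS,GLT2,CT,Kn}, among other works. They give sufficient conditions for integrability. We are not aware of an earlier determination of the optimal exponent for $\Ga_\a$.

Sharp thresholds are known for mass-critical focusing Gibbs measures. After the works of Lebowitz, Rose and Speer \cite{LRS} and Bourgain \cite{B94}, Oh, Sosoe and Tolomeo \cite{OST} proved that the quintic measure is normalisable up to and including the ground state mass. Liang and Wang \cite{LW} found the threshold for fractional dispersion, and Zhang, Zhao and Zong \cite{ZZZ} obtained exact tails in the quintic case. Our lower bound uses the concentrating shift of \cite{LRS}, and for $s=1$ we deduce Theorem \ref{th:end} from \cite{OST}. For $s\neq1$ we have no explicit optimiser for \eqref{eq:Lambda}. Our proofs require neither its existence nor its non-degeneracy.

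The proof of Theorem \ref{th:main} goes as follows. Formally $\log\r_\a=\|u\|^2_{\dot H^s}-\|\Ga_\a u\|_{\dot H^s}^2$. Using Gaussian isoperimetry, as in the approach of Borell and Ledoux to large deviations \cite{Led}, we write $u=w+z$, with $w\in H^s$ and $z$ a typical sample of the high modes. We show that $z$ hardly affects $\log\r_\a$. We then pass from the circle to the line by cutting $w$ at randomly placed points.

At the critical exponent the leading terms cancel. For profiles of width $\l^{-1}$ two corrections remain. One is the cost of emptying the rest of the circle of mass, of order about $\l$; this is the effect at work in \cite{OST,ZZZ}. The other has order $\l^{2s-1}$ and is due to the subtraction of the mean in $\I[u]$. The first dominates for $s<1$ and the second for $s>1$. For $1<s\le2$ we obtain the sign of the second from the maximum principle for $(-\Delta)^{s-1}$.

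Section \ref{sect:line} treats the variational problem and proves Proposition \ref{prop:p}. Section \ref{sect:proof} derives Theorem \ref{th:main} from three auxiliary propositions, whose proofs occupy Sections \ref{sect:cut}, \ref{sect:L2} and \ref{sect:props}. These sections include a proof of \eqref{eq:rho}, because we need a formula for $\r_\a$. Theorem \ref{th:end} is proved in Section \ref{sect:end}.

\subsection*{Notations}
We fix $s>\frac12$ and write $\Lambda=\Lambda_s$, $\Lambda(0):=1$ and $D=-i\partial_x$. On $\T$ we write $u=\sum\hat u(n)e^{inx}$ and $\|u\|_{H^s}^2:=\sum(1+|n|^{2s})|\hat u(n)|^2$. The projection on the space $E_N$ of modes $|n|\le N$ is $P_N$, and $P_{>N}:=1-P_N$. Both on $\T$ and on $\R$ we set, for $\l\ge1$,
$$
\E(u):=\frac1{2\pi}\big\||D|^su\big\|_{L^2}^2\,,\qquad\|u\|_\l^2:=\|u\|_{L^2}^2+\l^{-2s}\E(u)\,.
$$
Implicit constants may depend on $s,\a,R$ and on other fixed parameters, but never on $\l,L,K,N$. The usual properties of $H^s$ take the scaled form
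\be\label{eq:basic}
\begin{gathered}
\|f\|_{L^\infty}\lesssim\l^{\frac12}\|f\|_\l\,,\qquad\|fg\|_\l\lesssim\l^{\frac12}\|f\|_\l\|g\|_\l\,,\\
\|\phi f\|_\l\lesssim\max_{0\le k\le\lceil s\rceil}\l^{-k}\|\partial^k\phi\|_{L^\infty}\|f\|_\l\,.
\end{gathered}
\ee
Fix a smooth even function $\chi$, non-increasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $L>0$ define $a_L$, $k_L$ and $\E_L$ by
$$
a_L(\xi):=|\xi|^{2s}\big(\chi(\xi/L)-\chi(2\xi/L)\big)=\int_\R k_L(y)e^{-iy\xi}dy\,,\qquad\E_L(u):=\frac1{2\pi}\int\bar u\,a_L(D)u\,.
$$
Thus $k_L(y)=L^{2s+1}k_1(Ly)$, with $k_1$ a real even Schwartz function, and $\E=\sum_L\E_L$. Sums over $L$ run over $2^\Z$ unless stated otherwise. On $\T$ only $L\ge1$ contributes.

\section{The gauge on the line}\label{sect:line}

The first two lemmas hold on $\T$ as well as on $\R$.

\begin{lemma}\label{lemma:smooth}
The maps $(\b,w)\mapsto\Ga_\b w$ and $(\b,w)\mapsto\Gamma_\b w$ are smooth from $\R\times H^s$ to $H^s$. If $H^s$ carries the norm $\|\cdot\|_\l$, they and each of their derivatives are bounded on bounded sets, uniformly in $\l\ge1$.
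\end{lemma}

\begin{proof}
Let $\phi=\int_{-\infty}^xf\bar g$ on $\R$. On $\T$ let $\phi$ be the zero-mean primitive of $f\bar g$ minus its mean. Then $\|\phi\|_{L^\infty}\lesssim\|f\|_{L^2}\|g\|_{L^2}$. The $k$-th derivative of $\chi(D/\l)\phi$ is $O(\l^k\|\phi\|_{L^\infty})$, and $\|(1-\chi(D/\l))\phi\|_\l\lesssim\l^{-1}\|f\bar g\|_\l$. So \eqref{eq:basic} gives $\|\phi v\|_\l\lesssim\|f\|_\l\|g\|_\l\|v\|_\l$. The lemma follows on expanding the exponential in a power series.
\end{proof}

Write $f^y(x):=\int_0^1f(x-\tau y)d\tau$. For $q\in\{0,1,2\}$ we introduce the forms
$$
T_L(f_1,\dots,f_q;v,z):=\frac1{2\pi}\int\!\!\int_\R(-iy)^qk_L(y)\prod_{j=1}^qf_j^y(x)\;v(x-y)\bar z(x)\,dy\,dx\,.
$$
For $q=0$ and $z=v$ this is $\E_L(v)$. If $\phi$ is real, then $\phi(x-y)-\phi(x)=-y(\phi')^y(x)$ gives
\be\label{eq:dT}
\frac d{d\b}T_L(f_1,\dots,f_q;e^{i\b\phi}v,e^{i\b\phi}z)=T_L(f_1,\dots,f_q,\phi';e^{i\b\phi}v,e^{i\b\phi}z)\,,\qquad q=0,1\,.
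\ee
We call $\chi(32D/L)f$ the low part of $f$, and the rest its high part.

\begin{lemma}\label{lemma:T}
The form $T_L$ is bounded by $CL^{2s-q}$ times the product of the $L^{p_j}$ norms of its $q+2$ entries, whenever $\sum1/p_j=1$. If each entry is split into its low and high parts, only the terms with at least two high parts can be nonzero.
\end{lemma}

\begin{proof}
The bound is H\"older's inequality. Let $\xi_j$, $\xi$, $\xi'$ be the frequencies of $f_j$, $v$, $z$. Then $T_L$ is supported on $\xi'=\xi+\sum\xi_j$ and has symbol $\int_{[0,1]^q}a_L^{(q)}(\xi+\sum\tau_j\xi_j)d\tau$. If all frequencies but one have modulus at most $L/16$, the last has modulus at most $3L/16$. The argument of $a_L^{(q)}$ then has modulus less than $L/2$, and the symbol vanishes.
\end{proof}

In the rest of this section we work on $\R$. Let
$$
\Sigma:=\{V\in H^s(\R):\|V\|_{L^2}=\E(V)=1\}\,,\quad h_V(\b):=\E(\Gamma_\b V)\,,\quad\Mom(v):=\frac d{d\xi}\E(e^{i\xi x}v)\Big|_{\xi=0}\,.
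$$
The gauge commutes with $L^2$-preserving dilations and with multiplication by $e^{i\xi x}$. It also satisfies $\Gamma_\b(cv)=c\Gamma_{c^2\b}v$ for $c>0$, and $\overline{\Gamma_\b v}=\Gamma_{-\b}\bar v$. Hence
\be\label{eq:Lambda2}
\Lambda(m)=\sup\{h_V(\tau m)\,:\,V\in\Sigma,\ 0\le\tau\le1\}\,.
\ee
Since $\Gamma_\a^{-1}=\Gamma_{-\a}$, we also have, for all $\a\in\R$ and $r>0$,
\be\label{eq:sharp}
\inf_{0<\|v\|_{L^2}\le r}\frac{\E(\Gamma_\a v)}{\E(v)}=\frac1{\Lambda(|\a|r^2)}\,.
\ee

\begin{lemma}\label{lemma:large}
Uniformly in $V\in\Sigma$ we have $h_V(\b)\lesssim(1+|\b|)^{2s}$ and, as $\b\to+\infty$,
$$
\b^{1-2s}h_V'(\b)=\frac s\pi\int|V|^{4s+2}+o(1)\,,\qquad\b^{1-2s}\Mom(\Gamma_\b V)=\frac s\pi\int|V|^{4s}+o(1)\,.
$$
\end{lemma}

\begin{proof}
Let $v=\Gamma_\b V$ and $f\in\{1,|V|^2\}$. We apply Lemma \ref{lemma:T}, first directly, and then with two high parts in $L^2$ and the third entry in $L^\infty$. As $\|v\|_{L^\infty}+\||V|^2\|_{H^s}\lesssim1$, we get
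\be\label{eq:Tline}
|T_L(f;v,v)|\lesssim\min\big(L^{2s-1}\|f\|_{L^\infty},\ L^{-1}(1+h_V(\b))\big)\,.
\ee
By \eqref{eq:dT}, the sum $\sum_LT_L(f;v,v)$ equals $h_V'(\b)$ if $f=|V|^2$, and $\Mom(v)$ if $f=1$. Summing \eqref{eq:Tline} gives $|h_V'|\lesssim(1+h_V)^{1-\frac1{2s}}$, and the first claim follows.

We may equally sum over $L=\b\ell$ with $\ell\in2^\Z$. Rescaling $y$, we find
$$
\b^{1-2s}T_{\b\ell}(f;v,v)=\frac1{2\pi}\iint(-iy)k_\ell(y)f^{y/\b}(x)\,e^{-iy(|V|^2)^{y/\b}(x)}\,V(x-y/\b)\bar V(x)\,dy\,dx\,.
$$
The elements of $\Sigma$ are uniformly bounded and uniformly H\"older continuous, and translations act on them equicontinuously in $L^2$. So for fixed $\ell$ this expression tends to $\frac1{2\pi}\int a_\ell'(|V|^2)f|V|^2$, uniformly on $\Sigma$. By \eqref{eq:Tline} it is $O(\min(\ell^{2s-1},\ell^{-1}))$ for $\b\ge1$. We can therefore sum the limits, using $\sum_\ell a_\ell'(\xi)=2s\xi^{2s-1}$ for $\xi\ge0$.
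\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:p}]
By \eqref{eq:Lambda2} and Lemma \ref{lemma:smooth}, $\Lambda$ is finite, non-decreasing and locally Lipschitz. Integrating in Lemma \ref{lemma:large} gives
\be\label{eq:hlarge}
\b^{-2s}h_V(\b)=\frac1{2\pi}\int|V|^{4s+2}+o(1)
\ee
uniformly on $\Sigma$, so $\Lambda(m)\sim C_sm^{2s}$. Let $c_s:=\sup_\Sigma h_V'(0)$. We have $h_V'(\b)>0$ for large $\b$, and dilating $\Gamma_\b V$ back into $\Sigma$ shows that $c_s>0$. By Lemma \ref{lemma:smooth}, $h_V(\b)=1+\b h_V'(0)+O(\b^2)$ uniformly on $\Sigma$. Hence $\Lambda(m)=1+c_sm+O(m^2)$ as $m\to0$, and $\Lambda(m)>1$ for all $m>0$. This proves everything except \eqref{eq:p1}.

Let $s=1$ and $p>1$. By \eqref{eq:sharp}, $p\le p_1(m)$ if and only if the quantity
$$
p\,\E(\Gamma_1v)-(p-1)\E(v)=\E(\Gamma_pv)-\frac{p(p-1)}{2\pi}\int|\Gamma_pv|^6
$$
is nonnegative whenever $\|v\|_{L^2}^2\le m$. Since $C_1=4/\pi^2$ (see \cite{Wei}), this means $p(p-1)m^2\le\pi^2/4$.
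\end{proof}

For Theorem \ref{th:end} we need two properties of a given $m>0$:
\begin{itemize}
\item[(H1)] $\displaystyle\liminf_{m'\uparrow m}\frac{\Lambda(m)-\Lambda(m')}{m-m'}>0$;
\item[(H2)] $\liminf_j\Mom(\Gamma_mV_j)>0$ for every sequence $V_j\in\Sigma$ such that $h_{V_j}(m)\to\Lambda(m)$.
\end{itemize}

\begin{lemma}\label{lemma:H}
Condition {\rm(H1)} holds for all sufficiently small $m$. Both conditions hold for all sufficiently large $m$.
\end{lemma}

\begin{proof}
Let $m'<m$ be close to $m$, and let $V\in\Sigma$ and $\b\in[0,m']$ be such that $h_V(\b)$ is close to $\Lambda(m')$. Since $\Lambda(m)\ge h_V(\b+m-m')$, (H1) follows from a uniform positive lower bound for $h_V'$ on $[\b,m]$.

If $m$ is small, we may assume $h_V(\b)\ge1+\frac34c_sm'$. Then $h_V'(0)\ge c_s/2$, and so $h_V'\ge c_s/4$ on $[0,m]$.

If $m$ is large, consider any $V\in\Sigma$ and $\b\in[0,m]$ with $h_V(\b)\ge\Lambda(m)/2$. Lemma \ref{lemma:large} and \eqref{eq:hlarge} give $\b\gtrsim m$ and $\int|V|^{4s}\gtrsim\int|V|^{4s+2}\gtrsim1$, with constants depending only on $s$. By Lemma \ref{lemma:large} again, $h_V'\ge1$ on $[\b,\infty)$ and $\Mom(\Gamma_\b V)\ge1$. These two bounds give (H1) and (H2).
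\end{proof}

\begin{lemma}\label{lemma:H12}
If $1<s\le2$, then {\rm(H1)} and {\rm(H2)} hold for every $m>0$.
\end{lemma}

\begin{proof}
Let $v\in C_c^\infty(\R)$, $\varrho:=|v|^2$ and $f\in\{1,\varrho\}$. Consider the smooth compactly supported function
$$
\Phi_f(y):=\frac1{2\pi}\Re\int f^y(x)\varrho^y(x)v(x-y)\bar v(x)\,dx\,.
$$
The number $T_L(f,\varrho;v,v)$ is real by \eqref{eq:dT}, so it equals $(a_L''(D)\Phi_f)(0)$. Thus
$$
\sum_LT_L(f,\varrho;v,v)=2s(2s-1)\big(|D|^{2s-2}\Phi_f\big)(0)\,.
$$
H\"older's inequality and $2ab\le a^2+b^2$ give respectively
$$
\Phi_\varrho(y)\le\frac1{2\pi}\int\varrho^3\,,\qquad\Phi_1(y)\le\frac1{4\pi}\Big(\int\varrho^2+\int\varrho(x-y)\varrho(x)\,dx\Big)\,,
$$
with equality at $y=0$ in both. Since $0<2s-2\le2$, we have $(|D|^{2s-2}\Psi)(0)\ge0$ for any bounded smooth real $\Psi$ with a global maximum at $0$. Therefore
$$
\sum_LT_L(\varrho,\varrho;v,v)\ge0\,,\qquad\sum_LT_L(1,\varrho;v,v)\ge c\big\||D|^{s-1}\varrho\big\|_{L^2}^2
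$$
with $c>0$. By \eqref{eq:dT}, the left-hand sides are $\partial_\b^2\E(\Gamma_\b v)$ and $\partial_\b\Mom(\Gamma_\b v)$ at $\b=0$. The group property and the density of $C_c^\infty$ now show that, for every $V\in\Sigma$, the function $h_V$ is convex and
\be\label{eq:mono}
\Mom(\Gamma_mV)-\Mom(V)\ge cm\big\||D|^{s-1}|V|^2\big\|^2_{L^2}\,.
\ee
By \eqref{eq:Lambda2}, $\Lambda$ is convex. Since $\Lambda(m)>\Lambda(0)$, (H1) holds.

Let $V_j$ be as in (H2). The functions $\xi\mapsto\Lambda(m)\E(e^{i\xi x}V_j)-\E(e^{i\xi x}\Gamma_mV_j)$ are nonnegative, tend to zero at $\xi=0$, and have uniformly bounded second derivatives on $[-1,1]$. So their derivatives at $0$ tend to zero, that is,
$$
\Big(1-\frac1{\Lambda(m)}\Big)\Mom(\Gamma_mV_j)=\Mom(\Gamma_mV_j)-\Mom(V_j)+o(1)\,.
$$
If (H2) failed, \eqref{eq:mono} would give $\||D|^{s-1}|V_j|^2\|_{L^2}\to0$ along a subsequence. As $|V_j|^2$ is bounded in $L^1\cap H^s$, its Fourier transform would tend to zero in $L^1$, and so $\|V_j\|_{L^\infty}\to0$. By \eqref{eq:Tline}, $h_{V_j}'\to0$ uniformly on $[0,m]$. This contradicts $h_{V_j}(m)\to\Lambda(m)>1$.
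\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sect:proof}

From now on $\a\ne0$ and $R>0$ are fixed, and we put
$$
m:=|\a|R^2\,,\qquad p_*:=p_s(m)\,,\qquad C_0:=R+3\,,\qquad\vartheta(x):=p_*\Big(1-\frac1{\Lambda(|\a|x)}\Big)\,.
$$
The function $\vartheta$ is nonnegative, non-decreasing and locally Lipschitz on $[0,\infty)$, and $\vartheta(R^2)=1$. Whenever the series converges, let
\be\label{eq:W}
W(u)=W_\a(u):=\sum_{L\ge1}\big(\E_L(u)-\E_L(\Ga_\a u)\big)\,.
\ee
For $w\in H^s(\T)$ this is $\E(w)-\E(\Ga_\a w)$. We use the following three statements, proved in the next sections.

\begin{proposition}\label{prop:density}
The series \eqref{eq:W} converges $\g_s$-almost surely, and $\g_s(\Ga_\a(A))=\int_Ae^{W_\a}d\g_s$ for every Borel set $A$. In particular $\r_\a=e^{W_\a}$.
\end{proposition}

\begin{proposition}\label{prop:pert}
{\rm(i)} For every $\k>0$ there is $\e\in(0,\min(\k,\frac14))$ with the following property. For all large $\l$, with $N:=\lfloor\l^{1-\e}\rfloor$, there is a compact set $\mathcal Z\subset P_{>N}L^2(\T)$ such that $\g_s(P_{>N}u\in\mathcal Z)\ge\frac12$ and
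$$
\|z\|_{L^\infty}\le\l^{\frac12-s+\k}\,,\qquad|W(w+z)-W(w)|\le\l^{s+\k}\qquad\text{for }z\in\mathcal Z,\ \|w\|_\l\le C_0\,.
$$
{\rm(ii)} For every $r>0$ there is a Borel set $\mathcal Y=-\mathcal Y\subset B(r)$ with $\g_s(\mathcal Y)>0$ such that
$$
|W(w+z)-W(w)|\lesssim\l^{2s-\frac14}\qquad\text{for }z\in\mathcal Y,\ \l\ge1,\ \|w\|_\l\le C_0\,.
$$
\end{proposition}

\begin{proposition}\label{prop:cut}
Let $M_K(w)$ be the maximum of $\int_I|w|^2$ over the arcs $I$ of length $2\pi/K$. If $\|w\|_\l\le C_0$ and $K$ is an integer with $1\le K\le\l$, then
$$
p_*W(w)\le\vartheta(M_K(w))\,\E(w)+CK\l^{2s-1}\,.
$$
\end{proposition}

For large $t$ we set
$$
\l:=t^{\frac1{2s}}\,,\qquad\mathcal T_t:=\{u\in B(R)\,:\,p_*W(u)\ge t\}\,.
$$
By Proposition \ref{prop:density}, we have to prove that $\log\g_s(\mathcal T_t)=-t+o(t)$.

\subsection*{The upper bound}
Fix $0<\k<s-\frac12$ and take $\e,N,\mathcal Z$ from Proposition \ref{prop:pert}(i). Define
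$$
X_1(u):=\|P_Nu\|_{H^s}^2\,,\qquad X_2(u):=\min_{z\in\mathcal Z}\|P_{>N}u-z\|_{H^s}^2\,,\qquad X:=X_1+X_2\,.
$$
By compactness of $\mathcal Z$, the minimum is attained and $X_2$ is lower semicontinuous. The variables $X_1$ and $X_2$ are independent, and $X_1$ is a sum of $2N+1$ independent standard exponential variables.

The Gaussian isoperimetric inequality \cite{Bor} implies that the Cameron--Martin distance to a set of measure at least $\frac12$ exceeds $r$ with probability at most $e^{-r^2/2}$. Here the Cameron--Martin norm is $\sqrt2\|\cdot\|_{H^s}$, so
\be\label{eq:X2}
\g_s(X_2\ge x)\le e^{-x}\qquad\text{for all }x\in\R\,.
\ee
Thus $X$ is stochastically dominated by a sum of $n=2N+2$ independent standard exponentials. Chernoff's bound gives, for large $t$,
\be\label{eq:X}
\g_s(X\ge x)\le(ex/n)^ne^{-x}\le e^{-x+\l/2}\,,\qquad t/2\le x\le2t\,.
\ee

Let $u\in\mathcal T_t$ with $X(u)\le2t$. Choose a minimiser $z$ and put $w:=u-z$. Then
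\be\label{eq:w}
\|w\|_{H^s}^2=X(u)\,,\qquad\|u-w\|_{L^\infty}\le\l^{\frac12-s+\k}\,,\qquad p_*W(w)\ge t-p_*\l^{s+\k}\,.
\ee
Here the first two facts imply $\|w\|_\l\le C_0$, so that Proposition \ref{prop:pert}(i) gives the third. By Proposition \ref{prop:cut},
\be\label{eq:key}
t\le\vartheta(M_K(w))X(u)+C\l^{s+\k}+CK\l^{2s-1}\,,\qquad1\le K\le\l\,.
\ee
Take $K=1$. Since $M_1(w)=\|w\|^2_{L^2}\le R^2+o(1)$, we obtain
\be\label{eq:Xlow}
X(u)\ge t-o(t)
\ee
uniformly in $u$. This is trivially true if $X(u)>2t$, so it holds on all of $\mathcal T_t$. Since $\l=o(t)$, \eqref{eq:X} yields $\log\g_s(\mathcal T_t)\le-t+o(t)$.

\subsection*{The lower bound}
Let $0<\theta<1/p_*=1-1/\Lambda(m)$. By \eqref{eq:sharp} and Lemma \ref{lemma:smooth} there is $v\in C_c^\infty(\R)$ with
$$
\|v\|_{L^2}<R\,,\qquad\E(v)=1\,,\qquad1-\E(\Gamma_\a v)>\theta\,.
$$
For large $\nu$ we regard $w(x):=\nu^{\frac12}v(\nu x)$, $|x|\le\pi$, as a function on $\T$. Let $\mu:=\|v\|_{L^2}^2/2\pi$. Up to a constant phase, $\Ga_\a w(x)=e^{-i\a\mu x}\nu^{\frac12}(\Gamma_\a v)(\nu x)$. Convergence of Riemann sums on the Fourier side gives
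$$
\nu^{-2s}\|w\|_{H^s}^2\to1\,,\qquad\nu^{-2s}W(w)\to1-\E(\Gamma_\a v)\,.
$$
Take $\mathcal Y$ from Proposition \ref{prop:pert}(ii) with $r=R-\|v\|_{L^2}$. For large $\nu$ we have $w+\mathcal Y\subset\mathcal T_t$ with $t=p_*\theta\nu^{2s}$. The Cameron--Martin formula and the symmetry of $\mathcal Y$ give $\g_s(w+\mathcal Y)\ge e^{-\|w\|_{H^s}^2}\g_s(\mathcal Y)$. Hence $\liminf_{t\to\infty} t^{-1}\log\g_s(\mathcal T_t)\ge-1/(p_*\theta)$. Letting $\theta\uparrow1/p_*$ completes the proof of Theorem \ref{th:main}. \qed

\section{Cutting the circle}\label{sect:cut}

In this section we prove Proposition \ref{prop:cut}. Fix $\eta\in C_c^\infty(-1,1)$ with $0\le\eta\le1$ and $\eta=1$ on $[-\frac12,\frac12]$. For $y\in[0,2\pi)$ and $j\in\Z$ let $y_j:=y+2\pi j/K$, and define
$$
\eta_y(x):=\sum_{j\in\Z}\eta(\l(x-y_j))\,,\qquad w_y:=(1-\eta_y)w\,,\qquad w_{y,j}:=1_{(y_j,y_{j+1})}w_y\in H^s(\R)\,.
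$$
The bumps in $\eta_y$ have disjoint supports, because $K\le\l$. We write $\Av$ for the uniform average over $y$.

By \eqref{eq:basic}, $\|\eta_yw\|_\l\lesssim\|w\|_\l$. So Lemma \ref{lemma:smooth} and Taylor's formula give, for $\Psi=\E$ and for $\Psi=\E\circ\Ga_\a$,
$$
\Psi(w_y)=\Psi(w)-d\Psi(w)[\eta_yw]+O\big(\l^{2s}\|\eta_yw\|_\l^2\big)\,.
$$
We average before estimating the linear term, and obtain
\be\label{eq:taylor}
|\Av\Psi(w_y)-\Psi(w)|\lesssim\l^{2s}\Big(\|(\Av\eta_y)w\|_\l+\Av\|\eta_yw\|_\l^2\Big)\,.
\ee
The function $\Av\eta_y$ is a constant of size $K/\l$. Moreover $\Av|\widehat{\eta_yw}(n)|^2=\sum_l|\hat\eta_0(l)|^2|\hat w(n-l)|^2$. The weight $1+|n/\l|^{2s}$ is submultiplicative up to a constant, so
\be\label{eq:avsq}
\Av\|\eta_yw\|_\l^2\lesssim\|\eta_0\|_\l^2\|w\|_\l^2\lesssim\frac K\l\|w\|_\l^2\,.
\ee
Thus the right-hand side of \eqref{eq:taylor} is $O(K\l^{2s-1})$.

Next we separate the pieces. Let $\mu_y:=\|w_y\|_{L^2}^2/2\pi$. On $(y_j,y_{j+1})$ the function $\Ga_\a w_y$ equals $e^{-i\a\mu_yx}\Gamma_\a w_{y,j}$ up to a constant phase. Distinct pieces are at distance at least $1/\l$. Write each $\E_L$ by means of its kernel, and use $\sum_L|k_L(x)|\lesssim|x|^{-1-2s}$ for the interactions between distinct pieces. This gives
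\be\label{eq:split}
\begin{aligned}
\E(w_y)&=\sum_{j=1}^K\E(w_{y,j})+O(Q_y(w))\,,\\
\E(\Ga_\a w_y)&=\sum_{j=1}^K\E(e^{-i\a\mu_yx}\Gamma_\a w_{y,j})+O(Q_y(w))\,,
\end{aligned}
\ee
where
$$
Q_y(w):=\int_0^{2\pi}\!\!\int_{|x'-x|\ge1/\l}1_{\{\text{some }y_j\text{ lies between }x\text{ and }x'\}}\frac{|w(x)||w(x')|}{|x-x'|^{1+2s}}\,dx'dx\,.
$$
The average of the indicator is at most $K|x-x'|$. Since $2s>1$,
\be\label{eq:Q}
\Av Q_y(w)\lesssim K\l^{2s-1}\|w\|_{L^2}^2\,,\qquad\sup_yQ_y(w)\lesssim\l^{2s}\|w\|_{L^2}^2\,.
\ee
In particular
\be\label{eq:avE}
\E(w)=\Av\sum_{j=1}^K\E(w_{y,j})+O(K\l^{2s-1})\,.
\ee
Finally, $\big||\xi-\a\mu_y|^{2s}-|\xi|^{2s}\big|\lesssim\l^{2s-1}+\l^{-1}|\xi|^{2s}$ and $\E(\Gamma_\a w_{y,j})\lesssim\E(w_{y,j})$. By \eqref{eq:avE}, removing the factors $e^{-i\a\mu_yx}$ from \eqref{eq:split} therefore costs $O(\l^{2s-1})$ on average. Applying \eqref{eq:sharp} to each piece, we arrive at
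\be\label{eq:avW}
p_*W(w)\le\Av\sum_{j=1}^K\vartheta\big(\|w_{y,j}\|_{L^2}^2\big)\E(w_{y,j})+CK\l^{2s-1}\,.
\ee
Since $\|w_{y,j}\|_{L^2}^2\le M_K(w)$, Proposition \ref{prop:cut} follows from \eqref{eq:avE} and \eqref{eq:avW}. \qed

\section{$L^2(\g_s)$-bounds}\label{sect:L2}

Let $a_L[n,l]:=(a_L(n)-a_L(l))/(n-l)$. For $L\ge1$ consider the continuous quartic form on $L^2(\T)$
$$
F_L(u):=\frac d{d\b}\E_L(\Ga_\b u)\Big|_{\b=0}=\sum_{\substack{n_1-n_2+n_3-n_4=0\\n_3\ne n_4}}a_L[n_3,n_4]\,\hat u(n_1)\overline{\hat u(n_2)}\hat u(n_3)\overline{\hat u(n_4)}\,.
$$
The following lemma is a dyadic variant of the Wick computation in \cite[Section 5]{GLT}.

\begin{lemma}\label{lemma:L2}
We have $\|F_L\circ P_N\|_{L^2(\g_s)}\lesssim L^{-\frac12}$, uniformly in $N\in\N\cup\{\infty\}$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may take $N$ finite. Let $c_n:=(1+|n|^{2s})^{-1}1_{|n|\le N}$, so that $\sum c_n\lesssim1$. We have $|a_L[n,l]|\lesssim L^{2s-1}$, and $a_L[n,l]=0$ unless $\max(|n|,|l|)\ge L/2$.

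Consider first the terms with $\{n_1,n_3\}\cap\{n_2,n_4\}=\emptyset$. Distinct monomials of this type are orthogonal, and each occurs at most four times. In a nonzero term at least two frequencies are $\gtrsim L$ in modulus. We fix the other two and sum by Cauchy--Schwarz. The second moment is then at most
$$
CL^{4s-2}\Big(\sum_nc_n\Big)^2\sum_{|n|\gtrsim L}c_n^2\lesssim L^{-1}\,.
$$
The remaining terms have $n_1=n_4$ and $n_2=n_3$. With $\zeta_n:=|g_n|^2-1$, their sum is
$$
\sum_{n\neq l}a_L[n,l]c_nc_l+2\sum_lb_lc_l\zeta_l+\sum_{n\ne l}a_L[n,l]c_nc_l\zeta_n\zeta_l\,,\qquad b_l:=\sum_{n\ne l}a_L[n,l]c_n\,.
$$
The first sum vanishes because $a_L[-n,-l]=-a_L[n,l]$. The third has second moment $O(L^{-1})$, as above. So does the part $|l|\ge L/4$ of the second, since $|b_l|\lesssim L^{2s-1}$. If $|l|<L/4$, then
$$
b_l=\sum_{n>0}a_L(n)c_n\frac{2l}{n^2-l^2}=O(|l|/L)\,,
$$
where only $L/2\le n\le2L$ contributes. Since $|l|c_l\le1$, we get $\sum_{|l|<L/4}b_l^2c_l^2\lesssim L^{-1}$.
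\end{proof}

It follows that $F:=\sum_LF_L$ converges almost surely and in $L^2(\g_s)$. For fixed $L$ we have $F_L\circ P_N\to F_L$ in $L^2(\g_s)$. Hence also
\be\label{eq:FN}
F\circ P_N\to F\qquad\text{in }L^2(\g_s)\,.
\ee
Lemma \ref{lemma:L2} also controls all Cameron--Martin shifts at once.

\begin{lemma}\label{lemma:Xi}
The even function
$$
\Xi(z):=\sup_{L\ge1}\ \sup_{w\in H^s}\ L^{\frac14}\,\frac{|F_L(z+w)|}{(1+\|w\|_{H^s})^4}
$$
belongs to $L^2(\g_s)$, and $\Xi(0)<\infty$.
\end{lemma}

\begin{proof}
Let $P=F_L\circ P_N$. By Taylor's formula, $|P(z+w)|\le\sum_{k=0}^4\|d^kP(z)\|_{HS}\|w\|_{H^s}^k$, with Hilbert--Schmidt norms taken on $H^s$. The expansion of $P$ in Hermite polynomials gives $\mathbb E\|d^kP\|_{HS}^2\lesssim\mathbb E|P|^2\lesssim L^{-1}$, with constants independent of the dimension. Let $N\to\infty$ by Fatou's lemma, and sum over $L$. This proves the first claim. For the second, note that $d^4P$ is constant and $P(w)=\frac1{24}d^4P[w,w,w,w]$.
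\end{proof}

\section{Proof of Propositions \ref{prop:density} and \ref{prop:pert}}\label{sect:props}

Let $0<\e<\min(\frac14,s-\frac12)$ and $\s:=s-\frac12-\e$. We write $C^\s=B^\s_{\infty,\infty}(\T)$, and recall that $\mathbb E\|u\|_{C^\s}<\infty$ under $\g_s$. For $p\in\{2,\infty\}$ set
$$
\|f\|_{p,\l}:=\|f\|_{L^p}+\l^{-\s}\|f\|_{B^\s_{p,\infty}}\,.
$$
We use the tame product and composition estimates in Besov spaces \cite[Chapter 2]{BCD} in the form
$$
\|fg\|_{p,\l}\lesssim\|f\|_{p,\l}\|g\|_{\infty,\l}\,,\qquad\|e^{i\phi}\|_{\infty,\l}\le C(\|\phi\|_{L^\infty})(1+\|\phi\|_{\infty,\l})\quad(\phi\text{ real})\,.
$$
The high part of $f$ has $L^p$ norm $O((\l/L)^\s\|f\|_{p,\l})$. By Lemma \ref{lemma:T},
\be\label{eq:Tbesov}
|T_L(f_1,\dots,f_q;v,z)|\lesssim L^{2s-q}(\l/L)^{2\s}\,\Pi\,,
\ee
where $\Pi$ is the product of the norms $\|\cdot\|_{2,\l}$ of any two entries and the norms $\|\cdot\|_{\infty,\l}$ of the others.

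\begin{lemma}\label{lemma:det}
Assume $\|u\|_{2,\l}+\l^{-\frac12}\|u\|_{\infty,\l}\lesssim1$ and $|\b|\le|\a|$. Let $W_{\b,L}:=\E_L-\E_L\circ\Ga_\b$. Then
\begin{align}
|dW_{\b,L}(u)[z]|&\lesssim L^{2\e}\l^{2s-\frac12}\|z\|_{\infty,\l}\,,&&L\ge1\,,\label{eq:dW}\\
|W_{\b,L}(u)+\b F_L(u)|+|F_L(\Ga_\b u)-F_L(u)|&\lesssim\l^{2s}(\l/L)^{\frac12}\,,&&L\ge\l\,.\label{eq:rem}
\end{align}
\end{lemma}

\begin{proof}
Let $f:=\partial_x\I[u]$, and let $\dot f$ be its derivative in the direction $z$, namely $2\Re\bar uz$ minus its mean. The product estimate gives
$$
\|f\|_{\infty,\l}\lesssim\l\,,\qquad\|f\|_{2,\l}\lesssim\l^{\frac12}\,,\qquad\|\dot f\|_{\infty,\l}\lesssim\l^{\frac12}\|z\|_{\infty,\l}\,.
$$
Splitting at frequency $\l$, we have $\|\I[u]\|_{\infty,\l}\lesssim\|\I[u]\|_{L^\infty}+\l^{-1}\|f\|_{\infty,\l}\lesssim1$. So for $|\tau|\le|\a|$ we have $\|e^{i\tau\I[u]}\|_{\infty,\l}\lesssim1$, and $u_\tau:=\Ga_\tau u$ satisfies $\|u_\tau\|_{2,\l}\lesssim1$. Varying separately the phase and the factor $u$, and using \eqref{eq:dT}, we find
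$$
dW_{\b,L}(u)[z]=-\b\,T_L(\dot f;u_\b,u_\b)-2\Re\int_0^\b T_L(f;e^{i\tau\I[u]}z,u_\tau)\,d\tau\,.
$$
By \eqref{eq:Tbesov} both terms are $O(L^{2s-1}(\l/L)^{2\s}\l^{\frac12}\|z\|_{\infty,\l})$, which gives \eqref{eq:dW}. Next, $\frac d{d\tau}\E_L(u_\tau)=F_L(u_\tau)$ and
$$
\Big|\frac{d^2}{d\tau^2}\E_L(u_\tau)\Big|=|T_L(f,f;u_\tau,u_\tau)|\lesssim L^{2s-2}(\l/L)^{2\s}\l^2=\l^{2s}(\l/L)^{1-2\e}\,.
$$
Integration in $\tau$ gives \eqref{eq:rem}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pert}]
Let $\|w\|_\l\le C_0$, and suppose that for a fixed constant $C_1$
\be\label{eq:good}
\|z\|_{C^\s}\le C_1\,,\qquad\Xi(z)\le C_1\l^2\,.
\ee
By Sobolev embedding, Lemma \ref{lemma:det} applies to $w+\tau z$ for all $\tau\in[0,1]$. Put $L_*:=\l^{16s+8}$. For $L\le L_*$ we integrate \eqref{eq:dW} along this segment. For $L>L_*$, \eqref{eq:rem} and Lemma \ref{lemma:Xi} give
$$
|W_{\a,L}(w+z)|+|W_{\a,L}(w)|\lesssim L^{-\frac14}\l^{4s+2}\,.
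$$
Hence $W(w+z)$ is well defined, and
\be\label{eq:master}
|W(w+z)-W(w)|\lesssim1+\l^{2s-\frac12+(32s+16)\e}\|z\|_{\infty,\l}\,.
\ee
For (ii), take $\e$ small and $\mathcal Y:=\{z\in B(r):\|z\|_{C^\s}+\Xi(z)\le C_1\}$. Since $\g_s(B(r))>0$, this set has positive measure for large $C_1$.

For (i), we have $\mathbb E\|P_{>N}u\|_{C^\s}\le\mathbb E\|u\|_{C^\s}$ by Jensen's inequality. Also
$$
\Xi(P_{>N}u)\le\Xi(u)(1+\|P_Nu\|_{H^s})^4\,,\qquad\mathbb E\|P_Nu\|_{H^s}^2=2N+1\le3\l\,.
$$
So for a large $C_1$ independent of $\l$, the function $z=P_{>N}u$ satisfies \eqref{eq:good} with probability at least $\frac34$. Let $\mathcal Z$ be a compact set of such $z$ with probability at least $\frac12$. On $\mathcal Z$ we have $\|z\|_{\infty,\l}\lesssim N^{-\s}\lesssim\l^{\frac12-s+(s+1)\e}$. By \eqref{eq:master} it suffices to choose $(33s+17)\e<\k$.
\end{proof}

We obtain the density from an integration by parts along the flow, an idea which goes back to Cruzeiro \cite{Cru}. The divergence below was computed in \cite{GLV,GLT}.

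\begin{proof}[Proof of Proposition \ref{prop:density}]
Let $\Omega$ be the set of $u\in C^\s$ for which $\sum_LF_L(u)$ converges. It has full measure. By \eqref{eq:rem} with $\l=1$, it is invariant under $\Ga_\b$ for $|\b|\le|\a|$. For the same reason, at each point of $\Omega$ the sums $W_\b^J:=\sum_{L\le J}W_{\b,L}$ converge as $J\to\infty$, uniformly in $|\b|\le|\a|$.

Let $\mathcal V(u):=i\I[u]u$ and $\mathcal V_N(u):=P_N\mathcal V(P_Nu)$. The derivative of $\|P_Nu\|^2_{H^s}$ along $\mathcal V_N$ is $F(P_Nu)$. The divergence of $\mathcal V_N$ on $E_N$ is
$$
\dive\mathcal V_N=2\sum_{|l|\le N}|\hat u(l)|^2\sum_{|n|\le N,\,n\ne l}\frac1{n-l}\,.
$$
The inner sum is $O(|l|/N)$ for $|l|\le N/2$, and $O(\log N)$ otherwise. So $\dive\mathcal V_N\to0$ in $L^1(\g_s)$. Let $g$ be a $C^1$ function on $L^2(\T)$ with bounded support and bounded derivative. We integrate by parts along $\mathcal V_N$ and let $N\to\infty$, using \eqref{eq:FN}. This gives
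\be\label{eq:ibp}
\int dg[\mathcal V]\,d\g_s=\int gF\,d\g_s\,.
\ee

The function $g_\b:=(g\circ\Ga_\b)e^{W_\b^J}$ belongs to the same class. By the group property, $\partial_\b g_\b=dg_\b[\mathcal V]-F^Jg_\b$, where $F^J:=\sum_{L\le J}F_L$. So \eqref{eq:ibp} yields
\be\label{eq:duh}
\int g_\a\,d\g_s-\int g\,d\g_s=\int_0^\a\!\!\int(F-F^J)g_\b\,d\g_s\,d\b\,.
\ee
For fixed $J$, the function $W^J_\b$ is bounded on balls of $L^2$, uniformly in $\b$. By the monotone class theorem, \eqref{eq:duh} therefore holds for every bounded Borel $g$ with bounded support.

The sets
$$
\Omega_k:=\{v\in\Omega\cap B(k)\,:\,|W_\b^J(v)|\le k\text{ for all }J\text{ and all }|\b|\le|\a|\}
$$
increase to $\Omega$. Let $g$ be the indicator of $\Ga_\a(A)\cap\Omega_k$. Since $W_\b^J(u)=-W_{-\b}^J(\Ga_\b u)$, we have $0\le g_\b\le e^k$. Letting $J\to\infty$ in \eqref{eq:duh}, we obtain
$$
\int_{A\cap\Ga_{-\a}(\Omega_k)}e^{W_\a}d\g_s=\g_s(\Ga_\a(A)\cap\Omega_k)\,.
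$$
It remains to let $k\to\infty$ and to use $\Ga_{-\a}(\Omega)=\Omega$.
\end{proof}

\section{Proof of Theorem \ref{th:end}}\label{sect:end}

In view of Theorem \ref{th:main}, we only have to show that $\r_\a\in L^{p_*}(\tilde\g_s)$.

\subsection*{The case $s=1$}
Let $\mu:=\|u\|_{L^2}^2/2\pi$ and $S(u):=\frac1{2\pi}\int(|u|^2-\mu)^2|u|^2$. For smooth $u$, a direct computation gives $W_\a+\a F=-\a^2S$. By \eqref{eq:rem}, the series defining the left-hand side converges uniformly on bounded sets of $C^\s$. By mollification the identity holds almost surely. Hence $pW_\a=W_{p\a}+p(p-1)\a^2S$. Both $S$ and $B(R)$ are invariant under the gauge, so Proposition \ref{prop:density}, with $p\a$ in place of $\a$, gives
\be\label{eq:s1}
\int\r_\a^p\,d\tilde\g_1=\int e^{p(p-1)\a^2S}d\tilde\g_1\le\int\exp\Big(\frac{p(p-1)\a^2}{2\pi}\int|u|^6\Big)d\tilde\g_1\,.
\ee
The inequality uses $\int|u|^4\ge\mu\int|u|^2$.

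We now use the theorem of Oh, Sosoe and Tolomeo \cite[Theorem 1.4]{OST}, in the form with an arbitrary coupling constant given in \cite[Section 1.1 and Theorem 1.5]{ZZZ}. Consider the complex Gaussian measure on $\R/\Z$ with formal density $\exp(-\frac12\|\phi\|_{H^1}^2)$. The theorem says that $\exp(\frac b6\int|\phi|^6)$ is integrable on $\{\|\phi\|_{L^2}^2\le M\}$ if $bM^2\le3\pi^2/4$.

Put $u(x)=\sqrt2\,\pi\,\phi(x/2\pi)$. This turns $\g_1$ into the above measure with a different mass term, which changes the density on a ball by a bounded factor. The last integral in \eqref{eq:s1} corresponds to $b=48\pi^6p(p-1)\a^2$ and $M=R^2/4\pi^3$. For $p=p_*$, \eqref{eq:p1} gives $bM^2=3p_*(p_*-1)m^2=3\pi^2/4$. So the integral is finite.

\subsection*{The case $s\ne1$}
We prove the following statement.

\begin{proposition}\label{prop:end}
Assume that $s<1$ and {\rm(H1)} holds at $m$, or that $s>1$ and {\rm(H1)}, {\rm(H2)} hold at $m$. Then there is $c>0$ such that $\g_s(\mathcal T_t)\le\exp(-t-t^c)$ for large $t$. In particular $\r_\a\in L^{p_*}(\tilde\g_s)$.
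\end{proposition}

Together with Lemmas \ref{lemma:H12} and \ref{lemma:H}, this gives (a) and (b). For (c), let $\mathscr N_s$ be the image under $p_s$ of the set where (H1) fails. By Lemma \ref{lemma:H}, it lies in a compact subinterval of $(1,\infty)$. Where (H1) fails, $p_s$ is either non-differentiable or has zero derivative. A locally Lipschitz function maps the set of all such points to a null set. This gives (c).

\begin{proof}[Proof of Proposition \ref{prop:end}]
Complex conjugation preserves $\g_s$ and exchanges $\Ga_\a$ with $\Ga_{-\a}$, so we may assume $\a<0$. We use the construction in the upper bound of Section \ref{sect:proof}, with
$$
\k:=\tfrac18\min\big(|s-1|,s-\tfrac12\big)\,,\qquad b:=\max(1,s+\k)\,,\qquad\mathcal T_t':=\mathcal T_t\cap\{X\le t+\l^b\}\,.
$$
By \eqref{eq:X}, $\g_s(\mathcal T_t\setminus\mathcal T_t')\le e^{-t-\l/2}$. It remains to estimate $\g_s(\mathcal T_t')$. Let $u\in\mathcal T_t'$, and let $w$ be as in \eqref{eq:w}.

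\smallskip
\emph{Step 1: concentration of the mass.} By (H1) and monotonicity, $1-\vartheta(x)\gtrsim R^2-x$ on $[0,R^2]$. Hence \eqref{eq:key} gives
\be\label{eq:conc}
M_K(w)\ge R^2-C\big(\l^{b-2s}+K/\l\big)\,,\qquad1\le K\le\l\,.
\ee
Let $\omega:=(\|w\|_{L^2}^2-R^2)_++\l^{b-2s}$, and let $w^*$ be the non-increasing rearrangement of $|w|$ on $(0,2\pi)$. Using \eqref{eq:conc} with $K=\lceil4\pi/x\rceil$, we get
$$
\frac x2\,w^*(x)^2\le\int_{x/2}^{2\pi}(w^*)^2\lesssim\omega+\frac1{\l x}\,.
$$
If $K>\l$ this bound is trivial. Also $w^*\lesssim\l^{\frac12}$, by \eqref{eq:basic}. Integrating $w^*$, we find for every arc $I$
$$
\int_I|w|\lesssim\sqrt{|I|\omega}+\l^{-\frac12}\log\l\,.
$$
By \eqref{eq:w}, $|w|^2\le|u|^2+2\l^{\frac12-s+\k}|w|$ pointwise. Therefore
\be\label{eq:wu}
\int_I|w|^2\le\int_I|u|^2+C\l^{\frac12-s+\k}\sqrt{|I|\omega}+C\l^{2\k-s}\,.
\ee
Taking $I=\T$ and using $\|u\|_{L^2}\le R$, we conclude that
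\be\label{eq:omega}
\omega\lesssim\l^{1-2s+2\k}+\l^{2\k-s}\,.
\ee

\smallskip
\emph{Step 2: conclusion for $s<1$.} Here $b=1$ and $8\k\le1-s$. Take $K=\lfloor\l^{1-s}\rfloor$ and an arc $I$ realising $M_K(w)$. By \eqref{eq:wu} and \eqref{eq:omega},
$$
M_K(w)\le\int_I|u|^2+C\l^{1-2s-2\k}\le R^2+C\l^{1-2s-2\k}\,.
$$
We combine this with \eqref{eq:key} and with \eqref{eq:conc}. Since $\e<\k$, we obtain for large $t$
\be\label{eq:two}
X(u)\ge t-C\l^{1-2\k}\ge t-N/2\,,\qquad\int_{\T\setminus I}|u|^2\lesssim\l^{1-2s}\,.
\ee

We show that the second bound confines $P_Nu$ to a set of small volume. Fix an integer $k$ with $2k(1-s)\ge2s-1$. The closed arc $I$ contains a point $x_0\in\frac{2\pi}K\Z$, and $\psi:=(1-e^{i(x-x_0)})^k$ satisfies $|\psi|^2\lesssim\l^{1-2s}$ on $I$. Thus $\|\psi u\|_{L^2}^2\lesssim\l^{1-2s}$. The numbers
$$
\hat u(-N),\dots,\hat u(-N+k-1),\ \widehat{\psi u}(-N+k),\dots,\widehat{\psi u}(N)
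$$
are obtained from the coefficients of $P_Nu$ by a triangular linear map with unit diagonal. The first $k$ are bounded. The other $n:=2N+1-k$ lie in a ball of $\mathbb C^n$ of squared radius $C\l^{1-2s}$. There are $K$ choices of $x_0$. So $P_Nu$ lies in a closed set $\mathcal S\subset E_N$, independent of $u\in\mathcal T'_t$, of Lebesgue measure
$$
|\mathcal S|\le CK\frac{(C\l^{1-2s})^n}{n!}\,.
$$
The density of $P_Nu$ is $e^{-X_1}\prod_{|l|\le N}\pi^{-1}(1+|l|^{2s})\le N^{2s(2N+1)}e^{-X_1}$. We condition on $P_Nu$ and apply \eqref{eq:X2} with $x=t-N/2-X_1$. By \eqref{eq:two} and $n!\ge(n/e)^n$,
$$
\g_s(\mathcal T_t')\le e^{-t+N/2}N^{2s(2N+1)}|\mathcal S|\le e^{-t+N/2}\,\l^C\Big(C(N/\l)^{2s-1}\Big)^n\le e^{-t-N}
$$
for large $t$, because $N/\l\to0$. This proves the proposition for $s<1$.

\smallskip
\emph{Step 3: concentration of the energy for $s>1$.} We shall prove that $\mathcal T_t'$ is empty for large $t$. Suppose that it contains some $u$ along a sequence $t\to\infty$. Since $8\k\le s-1$, it follows from \eqref{eq:w}, \eqref{eq:Xlow} and \eqref{eq:omega} that
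\be\label{eq:seq}
\|w\|_{L^2}^2\le R^2+o(\l^{-1})\,,\qquad\E(w)=t+o(t)\,,\qquad\E(w)-p_*W(w)\le o(\l^{2s-1})\,.
\ee
These properties are invariant under translations. By \eqref{eq:conc} with $K=\lfloor\l^{\frac12}\rfloor$, we may assume that $|w|^2dx$ converges weakly to $R^2\delta_0$.

Let $\zeta\in C^\infty(\T)$ be supported in $[\pi-1,\pi+1]$ and equal to $1$ on $[\pi-\frac12,\pi+\frac12]$. We claim that
\be\label{eq:far}
\|\zeta w\|_\l\to0\,.
\ee
Cut the circle as in Section \ref{sect:cut}, with $K=4$. By \eqref{eq:avE}, \eqref{eq:avW} and \eqref{eq:seq},
$$
\Av\sum_{j=1}^4\Big(1-\vartheta\big(\|w_{y,j}\|_{L^2}^2\big)\Big)\E(w_{y,j})\le o(t)\,.
$$
All the coefficients are at least $-o(1)$. Let $\sum'$ denote the sum over the arcs which meet the support of $\zeta$. These arcs stay at distance at least $\frac12$ from $0$. So their pieces have mass $o(1)$, and their coefficients tend to $1$, uniformly in $y$. It follows that $\Av\sum'\|w_{y,j}\|_\l^2\to0$. By the kernel bound used for \eqref{eq:split}, the energies of a piece on $\R$ and on $\T$ differ by $O(1)$. Now \eqref{eq:far} follows from $\zeta w=\zeta\eta_yw+\sum'\zeta w_{y,j}$, together with \eqref{eq:basic} and \eqref{eq:avsq}.

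\smallskip
\emph{Step 4: conclusion for $s>1$.} We cut again, with $K=1$, and average over $y$ with a fixed smooth probability density supported in $[\pi-\frac14,\pi+\frac14]$. Call this average $\Av'$. Inequality \eqref{eq:taylor} also holds for $\Av'$, and $\Av'\lesssim\Av$ on nonnegative functions. For the relevant $y$ we have
$$
\eta_yw=\eta_y\zeta w\,,\qquad Q_y(w)\le Q_y(\zeta w)+C\,.
$$
Moreover, each derivative of $\l\Av'\eta_y$ is bounded uniformly in $\l$. By \eqref{eq:avsq}, \eqref{eq:Q} and \eqref{eq:far}, the errors in \eqref{eq:taylor} and \eqref{eq:split} are now $o(\l^{2s-1})$ on average. Hence we can choose $y$ so that the functions $v:=w_{y,1}$ and $\tilde v:=e^{i|\a|\mu_yx}v$ on $\R$ satisfy
\be\label{eq:last}
p_*\E(\Gamma_\a\tilde v)-(p_*-1)\E(v)\le\E(w)-p_*W(w)+o(\l^{2s-1})\le o(\l^{2s-1})\,.
\ee
Whatever $y$ is chosen, \eqref{eq:far} and the second bound in \eqref{eq:Q} give $\E(v)=t+o(t)$ and $\|v\|_{L^2}^2=2\pi\mu_y\to R^2$.

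By \eqref{eq:seq}, $\|\tilde v\|_{L^2}^2\le R^2+o(\l^{-1})$. Since $\Lambda$ is locally Lipschitz and $p_*/\Lambda(m)=p_*-1$, \eqref{eq:sharp} gives
\be\label{eq:last2}
p_*\E(\Gamma_\a\tilde v)\ge(p_*-1)\E(\tilde v)-o(\l^{2s-1})\,.
\ee
As $s>1$, Taylor's formula gives $\E(\tilde v)=\E(v)+|\a|\mu_y\Mom(v)+O(\l^{2s-2})$, with $\Mom(v)=O(\l^{2s-1})$. Similarly $\E(\Gamma_\a\tilde v)=\E(\Gamma_\a v)+O(\l^{2s-1})$. Comparing \eqref{eq:last} with \eqref{eq:last2}, we obtain
$$
\Mom(v)\le o(\l^{2s-1})\,,\qquad\frac{\E(v)}{\E(\Gamma_\a v)}\to\Lambda(m)\,.
$$
Divide $\Gamma_\a v$ by its $L^2$ norm and dilate it, by a factor comparable to $\l$, into an element $V$ of $\Sigma$. The same operations turn $v=\Gamma_{|\a|}\Gamma_\a v$ into $\Gamma_\b V$, where $\b=|\a|\|v\|_{L^2}^2\to m$. Thus $h_V(\b)\to\Lambda(m)$ and $\limsup\Mom(\Gamma_\b V)\le0$. By Lemma \ref{lemma:smooth} we may replace $\b$ by $m$ in both statements. This contradicts (H2), and the proof is complete.
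\end{proof}

\end{document}
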